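\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{mathtools,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\widetilde{\mathcal{O}}}
\newcommand{\DD}{\widetilde{\Delta}}

\title{The Necklace Bracket and Cobracket as Supertraces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perry and Pulmann proved that a twisted trace carries the Batalin--Vilkovisky operator of the graded necklace Lie bialgebra of a quiver to the Batalin--Vilkovisky operator of a representation variety. We give a short proof of their theorem, for both parities at once and with all signs. The operator on the representation variety sends a quadratic form to the supertrace of the corresponding linear map. A map of rank one then produces the bracket, and a two-sided multiplication produces the cobracket.
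\end{abstract}

\maketitle

\section{Introduction}

The cyclic paths in the double of a quiver $Q$ span a Lie algebra $\mathscr A$ \cite{BLB,Gin}, which Schedler \cite{Sch} made into an involutive Lie bialgebra. The bracket removes two opposite arrows from two necklaces and joins what is left. The cobracket removes them from a single necklace, which falls into two. Perry and Pulmann \cite{PP} allow the added arrows to have a parity $p\in\mathbb Z_2$, and combine the two operations into a Batalin--Vilkovisky (BV) operator $\Delta_\hbar$ on $\Sym(\mathscr A[p+1])$. They also consider the representations of the double quiver that commute with a fixed endomorphism $\iota$ of parity $p+1$. The functions on this space carry a BV operator $\DD$. Their main theorem \cite[Thm.~5.11]{PP} says that, for suitably normalized $\iota$, the twisted trace $\tau=\str(\iota\,\cdot)$ intertwines $\Delta_\hbar$ and $\DD$.

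We derive this theorem from one observation. The ordinary Laplacian sends the quadratic form $\langle x,Tx\rangle$ to a multiple of the trace of $T$. In the same way, if $M_a$ is the generic matrix of an arrow $a$, then
\[
 \DD\,\tau\bigl(M_a\,T(M_{\bar a})\bigr)=\pm\str T
\]
for a linear map $T$ of the space of matrices. By Taylor's formula, only two such maps are needed. The map $z\mapsto X\,\tau(Yz)$ has supertrace $\tau(XY)$, which gives the bracket. The map $z\mapsto\pm XzY$ has supertrace $\hbar\,\tau(X)\tau(Y)$, which gives the cobracket. The hypothesis on $\iota$ is used only to evaluate this last supertrace.

\subsection{Relationship with other works}
The statements and constructions below are those of \cite{PP}; our contribution is the proof. The original argument finds the matrix entries of the inverse of the trace pairing, proves separate contraction identities for the bracket and the cobracket in coordinates, and inserts them into necklaces with string diagrams. Here the inverse pairing is never computed, and a single lemma serves for both operations.

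The one-vertex case is due to Barannikov \cite{Bar}, who treats $\mathfrak{gl}(N|N)$ and the queer algebra in turn, using matrix indices and invariant theory. The analogue for surfaces is proved in \cite{ANPS}, and a related comparison based on open topological field theory appears in \cite{GGHZ}. The closest later work is that of Perry \cite{Per}. He develops differential operators in symmetric monoidal $\Pi$-categories and proves intertwining theorems in that generality, with one construction for each parity. For the theorem of \cite{PP}, we need only elementary properties of the supertrace.

The ingredients we use are familiar. That a Laplacian splits and joins traces is well known for ordinary matrices; see the ``magic formulas'' of \cite{DHK}. Cobrackets and BV operators on cyclic words are described through divergences in \cite{AKKN,GS}. The factorization of the trace of $z\mapsto XzY$ is a form of the Cardy condition \cite{MS}, and an identity for the inverse pairing plays the corresponding role in \cite{ANPS}. Our projection $P$ is, up to a factor $2\iota$, the map $B_\iota$ of \cite{PP}.

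\subsection{Conventions}
We work with $\mathbb Z_2$-graded vector spaces over $\CC$ and use the Koszul sign rule. In an exponent of $-1$, a homogeneous element stands for its parity. We fix $p\in\mathbb Z_2$ and $\hbar\in\CC^\times$, and put $q=p+1$, so that $pq=0$.

Let $\Lambda$ be a supercommutative algebra and $W$ a finite-dimensional graded space. Operators on $W\otimes\Lambda$ are always \emph{right} $\Lambda$-linear. They form the algebra $\End(W)\otimes\Lambda$, where
\[
 (T\otimes f)(wg)=(-1)^{fw}\,T(w)fg,\qquad \str(T\otimes f)=\str(T)f .
\]
We use three standard facts (see \cite{DM} for the supertrace over $\Lambda$).
\begin{enumerate}
\item[(S1)] $\str(XY)=(-1)^{XY}\str(YX)$.
\item[(S2)] For $X\in W\otimes\Lambda$ and a right linear map $\ell\colon W\otimes\Lambda\to\Lambda$, the operator $w\mapsto X\ell(w)$ has supertrace $(-1)^{X\ell}\ell(X)$.
\item[(S3)] For $X,Y\in\End(W)\otimes\Lambda$, the operator $S_{X,Y}(z)=(-1)^{Yz}XzY$ on $\End(W)\otimes\Lambda$ has supertrace $\str(X)\str(Y)$.
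\end{enumerate}
Fact (S3) is the multiplicativity of the supertrace on $W\otimes W^*$. To check it directly, use $S_{Xf,Yg}=(-1)^{fY}S_{X,Y}\otimes fg$ to reduce to matrix units $X,Y$. Then $S_{X,Y}$ has zero diagonal unless $X$ and $Y$ are both diagonal units, and in that case it is the projection onto a line of sign $\str(X)\str(Y)$.

\subsection{Organization of the paper}
Sections \ref{sec:neck} and \ref{sec:rep} define the two BV operators and the trace map. The proof is in \S\ref{sec:proof}, and \S\ref{sec:ex} works out the smallest case with odd $\iota$. The appendices are not used in the proof. Appendix \ref{app:square} deduces $\Delta_\hbar^2=0$ from the theorem, and Appendix \ref{app:signs} matches our signs with the coordinate formulas of \cite{PP}.

\section{Graded Necklaces and their BV Operator}\label{sec:neck}

Let $\Delta$ be an odd operator of order at most two on a supercommutative algebra, with $\Delta(1)=0$. Its bracket is $\{f,g\}=\Delta(fg)-\Delta(f)g-(-1)^{fg}\Delta(g)f$. The order condition amounts to
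\begin{equation}\label{eq:order2}
 \Delta(f_1\cdots f_n)=\sum_i\pm\,\Delta(f_i)\prod_{k\ne i}f_k+\sum_{i<j}\pm\,\{f_i,f_j\}\prod_{k\ne i,j}f_k ,
\end{equation}
with the Koszul signs of moving $f_i$, or $f_if_j$, to the front. It is a \emph{BV operator} if also $\Delta^2=0$.

Let $Q$ be a finite quiver. Its double $\overline Q$ has, for each $a\in Q_1$, an additional opposite arrow $\bar a$, and we set $\bar{\bar a}=a$. For $a\in Q_1$ put
\[
 |a|=0,\qquad|\bar a|=p,\qquad\langle a,\bar a\rangle=1,\qquad\langle\bar a,a\rangle=(-1)^q,
\]
and let all other values of $\langle-,-\rangle$ be zero. Paths are read from left to right, $s$ and $t$ denote source and target, and $e_i$ is the constant path at $i$. Since $pq=0$, \emph{every path $A$ satisfies $q|A|=0$.}

Let $\mathscr A$ be the path algebra of $\overline Q$ modulo the span of graded commutators. It is spanned by closed paths. For a closed path $A=a_1\cdots a_n$, let $A_{ij}$ be the path strictly between $a_i$ and $a_j$ in the cyclic order; it is $e_{t(a_i)}$ if $j\equiv i+1 \pmod n$. Let $\varepsilon_i^A=|a_1\cdots a_{i-1}|\,|a_i\cdots a_n|$, so that rotating $A$ to start at $a_i$ costs the sign $(-1)^{\varepsilon^A_i}$. The bracket and cobracket are
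\begin{align}
 \br(A,B)&=\sum_{i,j}(-1)^{\varepsilon_i^A+\varepsilon_j^B+A_{ii}b_j}\langle a_i,b_j\rangle\,A_{ii}B_{jj},\label{eq:br}\\
 \delta(A)&=\frac12\sum_{i\ne j}(-1)^{\varepsilon_i^A+A_{ij}a_j}\langle a_i,a_j\rangle\,A_{ij}\otimes A_{ji},\label{eq:cobr}
\end{align}
with empty sums for constant paths. Exchanging $i$ and $j$ shows that both are graded symmetric for $p=1$ and antisymmetric for $p=0$.

\begin{defn}
Let $\mathscr B=\Sym(\mathscr A[p+1])$, and write $[A]$ for the generator of parity $|A|+q$ given by $A\in\mathscr A$. The operator $\Delta_\hbar$ on $\mathscr B$ is defined by \eqref{eq:order2} and
\[
 \Delta_\hbar[A]=\hbar\sum[A_{(1)}][A_{(2)}],\qquad\{[A],[B]\}=[\br(A,B)],
\]
where $\delta(A)=\sum A_{(1)}\otimes A_{(2)}$.
\end{defn}

This is the operator $\widetilde{\br}+\hbar\widetilde\delta$ of \cite[Def.~3.2]{PP}. We do not assume that it squares to zero.

\section{BV Operator on a Representation Variety}\label{sec:rep}

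For each vertex $i$, fix a finite-dimensional graded space $V_i$ and an endomorphism $\iota^i$ of parity $q$. Assume that $(\iota^i)^2=\lambda\,\id$, with $\lambda\in\CC^\times$ independent of $i$.

\subsection{The twisted trace}
Let $V=\bigoplus_iV_i$. Let $E$ be the space of all endomorphisms of $V$ with the reversed product $zw=(-1)^{zw}w\circ z$, which matches the order in which paths are read. Transposition identifies $E$ with $\End(V^*)$ and preserves the supertrace, so (S1) and (S3) hold in $E$. Write $e_i\in E$ for the projection onto $V_i$, and $J\in E$ for $\bigoplus_i\iota^i$. In $E$ we have
\[
 J^2=c,\qquad\text{where } c=(-1)^q\lambda .
\]
Let $H\subset E$ be the subalgebra of elements that graded commute with $J$. It is the direct sum of its \emph{blocks} $e_iHe_j$. For an arrow $a$ of $\overline Q$, the block $H^a=e_{s(a)}He_{t(a)}$ consists of the maps $V_{s(a)}\to V_{t(a)}$ that graded commute with $\iota$.

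The automorphism $S_{J,J^{-1}}$ of $E$ is an involution with fixed algebra $H$. Hence
\[
 P=\tfrac12\,(\id+S_{J,J^{-1}})
\]
is a projection of $E$ onto $H$, and $P(hz)=hP(z)$ for $h\in H$. Put $\tau(z)=\str(Jz)$. By (S1) we have $\tau\circ P=\tau$, and
\begin{equation}\label{eq:cyc}
 \tau(hh')=(-1)^{hh'}\tau(h'h)\qquad(h,h'\in H).
\end{equation}
If $h\in H$ and $\tau(hH)=0$, then $\str(Jhz)=\tau(hP(z))=0$ for all $z\in E$, so $h=0$. Taking blocks, we see that $(u,v)\mapsto\tau(uv)$ is a perfect pairing of $H^a$ with $H^{\bar a}$. By \eqref{eq:cyc} it equals $\str(\iota\circ u\circ v)$, the pairing used in \cite{PP}.

We extend $\tau$ right linearly to $H\otimes\Lambda$. Then \eqref{eq:cyc} remains true.

\subsection{The operator and the trace map}
For $a\in Q_1$, choose homogeneous bases $u_k$ of $H^a$ and $v_k$ of $H^{\bar a}$ with $\tau(u_kv_l)=\delta_{kl}$. Then $|v_k|=|u_k|+q$. The representation variety is $\bigoplus_{a\in Q_1}(H^a\oplus H^{\bar a}[p])$. Its function algebra $\OO$ is the free supercommutative algebra on the dual coordinates $x_k$ and $\xi_k$, with one such family for each $a\in Q_1$. Their parities are $|x_k|=|u_k|$ and $|\xi_k|=|v_k|+p=|x_k|+1$. The generic matrices are
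\begin{equation}\label{eq:M}
 M_a=\sum_k(-1)^{u_k}x_ku_k=\sum_ku_kx_k,\qquad
 M_{\bar a}=\sum_k(-1)^{v_k}\xi_kv_k=\sum_k(-1)^{pv_k}v_k\xi_k .
\end{equation}
They lie in $H\otimes\OO$ and have the same parities as their arrows. Together with $M_{e_i}=e_i$, they define an even algebra map $A\mapsto M_A$ on the path algebra.

\begin{defn}\label{def:rep}
Let $\DD$ be the second-order operator on $\OO$ given by the inverse of the pairing. That is, $\DD$ kills $1$ and the generators,
\[
 \DD(\xi_kx_k)=(-1)^{v_k}\qquad\text{for each $a\in Q_1$ and each $k$,}
\]
and $\DD$ kills all other quadratic monomials. Let $\varphi\colon\mathscr B\to\OO$ be the algebra map with $\varphi[A]=\tau(M_A)$.
\end{defn}

The operator $\DD$ is odd and has constant coefficients, so $\DD^2=0$. The map $\varphi$ is even, and it is well defined by \eqref{eq:cyc}. Both are those of \cite{PP}, written in dual bases (see Appendix \ref{app:signs}).

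We apply $\DD$ by means of Taylor's formula. In $\OO\otimes\OO$, mark the first factor with primes and call the second factor $\Lambda$. For $F\in\OO$, substitute $w'+w$ for every generator $w$, and let $F^{(r)}$ be the part of degree $r$ in the primed variables. Let $\Delta'=\DD\otimes\id$, which is right $\Lambda$-linear. Then
\begin{equation}\label{eq:taylor}
 \DD F=\Delta'F^{(2)},\qquad\{F,G\}=\Delta'\bigl(F^{(1)}G^{(1)}\bigr).
\end{equation}
The first identity is \eqref{eq:order2} for a product of generators. The second follows from the first, since $(FG)^{(2)}=F^{(2)}G+F^{(1)}G^{(1)}+FG^{(2)}$.

\section{The Trace Map is a BV Morphism}\label{sec:proof}

The condition on $\iota$ in \cite[Thm.~5.11]{PP} is the following:
\begin{equation}\label{eq:hyp}
 \begin{cases}
 (\iota^i)^2=-(2\hbar)^{-1}\id\ \text{ for all $i$},&\text{if }p=0,\\
 \iota^i=\mu\,\id\ \text{ for all $i$, for one fixed root $\mu$ of $\hbar^{-1}$},&\text{if }p=1.
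 \end{cases}
\end{equation}

\subsection{Quadratic forms and supertraces}
Let $a,b$ be arrows of $\overline Q$. We say that an operator on $H\otimes\Lambda$ has \emph{type $(a,b)$} if it maps $H^b\otimes\Lambda$ into $H^{\bar a}\otimes\Lambda$ and kills the other blocks. We extend operators right linearly to the primed variables.

\begin{lem}\label{lem:quad}
If $T$ is homogeneous of type $(a,b)$, then
\[
 \Delta'\,\tau\bigl(M'_a\,T(M'_b)\bigr)=(-1)^{Tb}\,\langle a,b\rangle\,\str T .
\]
\end{lem}

\begin{proof}
Both sides vanish unless $b=\bar a$, so assume this. We have $(T_0\otimes f)(M'_b)=(-1)^{fb}T_0(M'_b)f$, and $\str T_0=0$ for odd $T_0$. It therefore suffices to prove $\DD\,\tau(M_a\,T_0(M_b))=\langle a,b\rangle\str T_0$ when $T_0$ is a matrix unit on $H^b$. We use \eqref{eq:M}.

If $b\in Q_1$ and $T_0\colon u_l\mapsto u_k$, then $\tau(M_a\,T_0(M_b))=\tau(M_au_k)\,x_l=\xi_kx_l$. Applying $\DD$ gives $(-1)^{v_k}\delta_{kl}=(-1)^q\str T_0$.

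If $a\in Q_1$ and $T_0\colon v_l\mapsto v_k$, then $\tau(M_a\,T_0(M_b))=(-1)^{u_kv_k+pv_l}\,x_k\xi_l$. For $k=l$ the sign is $+1$, and $x_k$ commutes with $\xi_k$. Applying $\DD$ gives $(-1)^{v_k}\delta_{kl}=\str T_0$.
\end{proof}

\begin{lem}\label{lem:str}
Let $X,Y\in H\otimes\Lambda$ be homogeneous, with $q|X|=0$. The operators
\[
 R(z)=X\,\tau(Yz),\qquad S(z)=(-1)^{Yz}XzY
\]
on $H\otimes\Lambda$ satisfy
\begin{equation}\label{eq:str}
 \str R=\tau(XY),\qquad \str S=\tfrac12\bigl(\str X\,\str Y+c^{-1}\,\tau(X)\tau(Y)\bigr).
\end{equation}
If \eqref{eq:hyp} holds, then $\str S=\hbar\,\tau(X)\tau(Y)$.
\end{lem}

\begin{proof}
By (S2) and \eqref{eq:cyc}, $\str R=(-1)^{X(Y+q)}\tau(YX)=\tau(XY)$.

Since $P$ projects onto $H$, the supertrace of $S$ is that of the operator
\[
 S_{X,Y}\circ P=\tfrac12\,\bigl(S_{X,Y}+S_{XJ,\,J^{-1}Y}\bigr)
\]
on $E\otimes\Lambda$. Now apply (S3), noting that $\str(XJ)=\tau(X)$ and $J^{-1}=c^{-1}J$. This proves \eqref{eq:str}.

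Assume \eqref{eq:hyp}. If $p=0$, then $c^{-1}=2\hbar$. Moreover $J$ is odd, so $\str X=(-1)^X\str(JXJ^{-1})=-\str X$ by (S1), and the first term of $\str S$ vanishes. If $p=1$, then $\tau=\mu\str$ and $c=\mu^2=\hbar^{-1}$, so each of the two terms contributes $\frac\hbar2\,\tau(X)\tau(Y)$.
\end{proof}

\begin{thm}[Perry--Pulmann]\label{thm:main}
Let $Q$, $p$, $\hbar$ and the spaces $V_i$ be arbitrary, and let $\iota$ satisfy \eqref{eq:hyp}. Then $\varphi\colon\mathscr B\to\OO$ is a morphism of BV algebras:
\[
 \varphi\circ\Delta_\hbar=\DD\circ\varphi .
\]
\end{thm}

\begin{proof}
Both operators obey \eqref{eq:order2}, and $\varphi$ is an even algebra map. So it suffices to prove, for closed paths $A$ and $B$, that
\begin{equation}\label{eq:goal}
 \{\varphi[A],\varphi[B]\}=\varphi[\br(A,B)],\qquad\DD\,\varphi[A]=\varphi(\Delta_\hbar[A]).
\end{equation}
For a constant path, $\varphi[e_i]$ is a scalar and both sides of each identity vanish. Otherwise, the substitution in Taylor's formula replaces each $M_a$ by $M'_a+M_a$. Expanding and rotating with \eqref{eq:cyc}, we get
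\begin{align*}
 \varphi[A]^{(1)}&=\sum_i(-1)^{\varepsilon_i^A}\,\tau\bigl(M'_{a_i}M_{A_{ii}}\bigr),\\
 \varphi[A]^{(2)}&=\frac12\sum_{i\ne j}(-1)^{\varepsilon_i^A}\,\tau\bigl(M'_{a_i}M_{A_{ij}}M'_{a_j}M_{A_{ji}}\bigr).
\end{align*}

\emph{The bracket.} Take $(a,b,X,Y)=(a_i,b_j,M_{A_{ii}},M_{B_{jj}})$. The operator $R$ of Lemma \ref{lem:str} has type $(a,b)$ and parity $|X|+|Y|+q$, and $R(M'_b)=(-1)^{Yb}X\,\tau(M'_bY)$. Since $q|b|=0$, the two lemmas give
\[
 \Delta'\bigl(\tau(M'_aX)\,\tau(M'_bY)\bigr)=(-1)^{Xb}\langle a,b\rangle\str R=(-1)^{Xb}\langle a,b\rangle\,\tau(XY).
\]
Multiply by $(-1)^{\varepsilon_i^A+\varepsilon_j^B}$ and sum over $i,j$. By \eqref{eq:taylor} and \eqref{eq:br}, the result is the first identity in \eqref{eq:goal}.

\emph{The cobracket.} Take $(a,b,X,Y)=(a_i,a_j,M_{A_{ij}},M_{A_{ji}})$. The operator $S$ has type $(a,b)$ and parity $|X|+|Y|$, and $S(M'_b)=(-1)^{Yb}XM'_bY$. The two lemmas give
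\[
 \Delta'\,\tau(M'_aXM'_bY)=(-1)^{Xb}\langle a,b\rangle\str S=(-1)^{Xb}\langle a,b\rangle\,\hbar\,\tau(X)\tau(Y).
\]
Multiply by $\frac12(-1)^{\varepsilon_i^A}$ and sum over $i\ne j$. By \eqref{eq:taylor} and \eqref{eq:cobr}, the result is the second identity.
\end{proof}

\subsection{Non-scalar \texorpdfstring{$\iota$}{iota} in the \texorpdfstring{$p=1$}{p=1} case}
The same argument gives the refinement \cite[Thm.~5.12]{PP}. Let $p=1$, and assume only that $\lambda=\hbar^{-1}=\mu^2$. Decompose $V=V_+\oplus V_-$ into the eigenspaces of $\iota$ for $\pm\mu$. Then $H=H_+\oplus H_-$ and $\OO=\mathcal O_+\otimes\mathcal O_-$. Let $\tau_\pm$ and $\varphi_\pm$ be the twisted traces and the trace maps of the two summands.

\begin{thm}[Perry--Pulmann]
In this situation, $\varphi$ is a morphism of BV algebras if and only if $(\varphi_+\otimes\varphi_-)\circ\delta=0$.
\end{thm}

\begin{proof}
On $H$ we have $\tau=\tau_++\tau_-$ and $\mu\str=\tau_+-\tau_-$. So \eqref{eq:str} becomes
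\[
 \str S=\hbar\,\tau(X)\tau(Y)-\hbar\bigl(\tau_+(X)\tau_-(Y)+\tau_-(X)\tau_+(Y)\bigr).
\]
Nothing else in the previous proof changes. The first identity in \eqref{eq:goal} still holds, and the symmetry of $\delta$ gives $\varphi(\Delta_\hbar[A])-\DD\varphi[A]=2\hbar\,(\varphi_+\otimes\varphi_-)\delta(A)$.
\end{proof}

\section{Example}\label{sec:ex}

The constant in \eqref{eq:hyp} for $p=0$ can be seen by hand. Take one vertex with $V=\CC^{1|1}$. Let $\gamma$ be the parity operator, which anticommutes with $J$, and put $\theta=J\gamma/(2c)$. Then
\[
 H=\CC\oplus\CC\theta,\qquad\tau(1)=0,\qquad\tau(\theta)=1,\qquad\theta^2=\frac1{4\lambda}.
\]
Let $X=\theta\eta$ and $Y=\theta\zeta$, with $\eta,\zeta\in\Lambda$ odd. The operator $S$ multiplies the even vector $1$ by $-\theta^2\eta\zeta$ and the odd vector $\theta$ by $\theta^2\eta\zeta$. Hence
\[
 \str S=-2\theta^2\eta\zeta=-\frac1{2\lambda}\,\tau(X)\tau(Y),
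\]
which is $\hbar\,\tau(X)\tau(Y)$ exactly when $\lambda=-(2\hbar)^{-1}$.

\appendix

\section{The necklace operator squares to zero}\label{app:square}

The identity $\Delta_\hbar^2=0$ expresses the axioms of an involutive Lie bialgebra \cite{Sch}, \cite[Prop.~3.1]{PP}. It was not used above, and for completeness we deduce it from the intertwining identity. Obtaining such identities from the injectivity of a trace map is a known method; Perry \cite{Per} does so for $p=1$. For $p=0$ the trace map kills the constant paths, and we avoid them by inserting marker loops.

\begin{prop}
For both values of $p$, we have $\Delta_\hbar^2=0$.
\end{prop}

\begin{proof}
Let $m\in\mathscr B$ be a product of closed paths. Insert a new even loop after each occurrence of an arrow in $m$, and replace each constant path by a new even loop. Use distinct loops $z_1,\dots,z_N$ and add them to $Q$. Call the resulting product $m^+$, and let $a_k$ be the arrow preceding $z_k$, if there is one. On necklaces containing no $\bar z_k$, the map that replaces each $z_k$ by a constant path commutes with $\br$ and $\delta$. It sends $m^+$ to $m$, so it suffices to show that $\Delta_\hbar^2m^+=0$.

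Every term of $\Delta_\hbar^2m^+$ is a product of necklaces built from $N$ pieces, the $k$-th piece being $a_kz_k$ or $z_k$. Up to sign, it is determined by the set $I$ of indices for which $a_k$ survives and the permutation $\sigma$ sending each piece to the next. Denote it by $m_{I,\sigma}$. By Theorem \ref{thm:main}, $\varphi(\Delta_\hbar^2m^+)=\DD^2\varphi(m^+)=0$. So it is enough to find $(V,\iota)$ satisfying \eqref{eq:hyp} for which the functions $\varphi(m_{I,\sigma})$ are linearly independent.

Take $V_i=\CC^N$ if $p=1$. Take $V_i=\CC^N\otimes\CC^{1|1}$ if $p=0$, with $\iota$ acting on the second factor. Each block of $H$ is then a copy of $\mathrm{Mat}_N$, or of $\mathrm{Mat}_N\otimes(\CC\oplus\CC\theta)$ with $\theta$ as in \S\ref{sec:ex}. Write $U_{kl}$ for the matrix units. Fix $\sigma$ and specialize the generic matrices to
\[
 M_a=\sum_{k:\,a_k=a}U_{kk}\,t_k,\qquad M_{z_k}=U_{k\sigma(k)}\,d_k,\qquad M_{\bar z_k}=0,
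\]
where $a$ is an arrow of the original double quiver and the $t_k$ are free variables of parity $|a_k|$. If $p=1$, let all $d_k=1$. If $p=0$, let $d_k=\theta\eta_k$ for one $k$ in each cycle of $\sigma$, with $\eta_k$ a free odd variable, and let the other $d_k$ be $1$.

The $k$-th piece now becomes a multiple of $U_{k\sigma(k)}$. Hence $\varphi(m_{I,\sigma'})$ specializes to zero for $\sigma'\ne\sigma$. For $\sigma'=\sigma$ it specializes to a non-zero multiple of $\prod_{k\in I}t_k$, times the product of the $\eta_k$ when $p=0$. These monomials are linearly independent as $I$ varies.
\end{proof}

\section{Comparison of sign conventions}\label{app:signs}

In \cite[\S4.2]{PP}, the inverse of the pairing is a tensor $t^a\in H^{\bar a}\otimes H^a$ (we omit the shifts). In our bases it is $\sum_kv_k\otimes u_k$. There, $\DD$ sends the product of the $(\alpha,\beta)$ coordinate of $\bar a$ and the $(\gamma,\delta)$ coordinate of $a$ to $(-1)^{\alpha+\beta}t^{\beta\delta}_{\alpha\gamma}$. Since $\alpha+\beta$ is the parity of the first tensor factor, this is the rule of Definition \ref{def:rep}. Similarly, the sign $(-1)^{\mu+\nu}$ in the matrices $M_a$ of \cite[Def.~5.1]{PP} is the sign $(-1)^{u_k}$ or $(-1)^{v_k}$ in \eqref{eq:M}.

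As a check, we recover the entries of $t^a$. Let $\kappa=(-1)^qJ^{-1}$ be the inverse of $\iota$ under composition. Let $h\colon V_{t(a)}\to V_{s(a)}$ be the matrix unit sending the basis vector $\delta$ to the basis vector $\gamma$. The $(\gamma,\delta)$ entry of $u\in H^a$ is $(-1)^\delta\str(uh)=(-1)^\delta\tau(uh\kappa)$. Therefore
\[
 \sum_k(u_k)_\gamma{}^\delta\,v_k=(-1)^\delta P(h\kappa)
 =\tfrac12(-1)^\delta\bigl((-1)^q\,h\circ\kappa+(-1)^{q(\gamma+\delta)}\,\kappa\circ h\bigr).
\]
Taking the $(\alpha,\beta)$ entry gives
\[
 t^{\beta\delta}_{\alpha\gamma}=\tfrac12(-1)^\alpha\Bigl(\kappa_\alpha{}^\delta\,\delta_\gamma^\beta+(-1)^{q(\alpha+\beta+1)}\,\delta_\alpha^\delta\,\kappa_\gamma{}^\beta\Bigr),
\]
in agreement with \cite[Prop.~4.7]{PP}.

\end{document}
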